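\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Four triangles and multisections]{Four triangles and degree two
multisections of conic bundles over the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Diller, Ji and Riedl, which excludes
rational multisections of degree two for standard conic bundles over
$\PP^2_\CC$ with very general discriminant of degree at least $18$. The
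proof works from degree $12$ on, and it excludes ruled multisections as
well. We degenerate the discriminant to a union of lines containing four
triangles. In the limit, the multisection gives a common quadratic
splitting field of four explicit quaternion algebras, and reduction modulo
$2$ shows that there is no such field.
\end{abstract}

\maketitle

\section{Introduction}

Rational varieties are unirational, and unirational varieties are
rationally connected. The first implication cannot be reversed (see, e.g.,
\cite{AM}), and it is a well-known problem to decide whether the second
can.

Iskovskikh proposed conic bundles $\pi\colon X\to\PP^2$ with general
discriminant of large degree as counterexamples (see \cite[\S1]{DJR}). By a
criterion of Enriques, the unirationality of $X$ amounts to the existence
of a rational multisection of $\pi$ \cite[Proposition 10.1.1]{IP}. When
$\pi$ has no rational section, every multisection has even degree, so
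degree two is the first case to consider. Diller, Ji and Riedl ruled it out
for very general discriminants of degree at least $18$
\cite[Theorem 1.1]{DJR}. Our purpose is to give a simpler proof of their
theorem, in the following stronger form.

\begin{thm}\label{thm:main}
Suppose that the discriminant of a standard conic bundle
$\pi\colon X\to\PP^2_\CC$ is a very general curve of degree $d\geq 12$.
Then no multisection of $\pi$ of degree $2$ is ruled. In particular, none
is rational.
\end{thm}

Earlier work studies a degree two multisection through its branch curve.
Koll\'ar excluded branch curves of small degree by a dimension count
\cite{Kollar17}. The branch curve of a rational double plane can have large
degree and complicated singularities. To control it, \cite{DJR} proves an
inequality by analyzing the infinitely near points of the canonical
resolution, and combines this with the birational classification of
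rational double planes and with Chen's algebraic hyperbolicity theorem
\cite{Chen}.

Our proof uses none of these, and never considers the branch curve. We
specialize the Brauer class of $\pi$ to a sum of four quaternion classes,
each ramified along its own triangle. A ruled surface that splits the sum
must split each summand, and a few lines of linear algebra modulo $2$ show
that no quadratic extension splits all four. Besides textbook facts on
Brauer groups, we quote two classical results: ruledness is preserved by
specialization, and the monodromy group of plane curves is the one computed
by Beauville.

The paper is organized as follows. Section~\ref{sec:conic} recalls how
multisections are described by Brauer classes. Section~\ref{sec:triangles}
treats the four triangles. Section~\ref{sec:special} carries out the
specialization and proves Theorem~\ref{thm:main}.

We write $K=\CC(x,y)$ for the function field of $\PP^2_\CC$. A surface, or
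its function field, is \defi{ruled} if that field has the form $E(z)$, with
$E$ the function field of a curve. A plane curve is \defi{very general} if
it has an equation whose coefficients are algebraically independent over
$\QQ$. This removes countably many proper subvarieties from the space of
curves.

\subsection{Acknowledgments}
Several ideas are borrowed. Lemma~\ref{lem:slot} is a variant of a theorem
of Chapman and Tignol \cite[Theorem A]{CT}, which builds on \cite{Chapman},
and we prove it with their $2$-adic valuation. Lemma~\ref{lem:each} uses
the mechanism of the Artin--Mumford example \cite{AM}, in the
valuation-theoretic form of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}.
Hassett, Kresch and Tschinkel used reducible discriminants to disprove
stable rationality of conic bundles \cite{HKT}, and specialization of
ruledness is the basis of Koll\'ar's method in \cite{Kollar95}.

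\section{Conic bundles}\label{sec:conic}

This section collects the standard material that we need. General
references are \cite{Prokhorov} for conic bundles and \cite{CTS,GS} for
Brauer groups.

\begin{defn}
A \defi{standard conic bundle} $\pi\colon X\to\PP^2$ is a flat proper family
of plane conics with smooth total space and relative Picard rank one. Its
singular fibers lie over the \defi{discriminant} curve $\Delta$. A
\defi{multisection of degree $m$} is an integral surface $S$ with a
generically finite map of degree $m$ to $\PP^2$, such that the generic fiber
of $\pi$ has a point over $\CC(S)$.
\end{defn}

Let $M$ be a field of characteristic zero containing $\sqrt{-1}$. For
$f,g\in M^*$, let $(f,g)\in\Br(M)[2]$ be the class of the corresponding
quaternion algebra. This symbol is bilinear and symmetric, and $(f,f)=0$.
An extension $L/M$ \defi{splits} $(f,g)$ if the class vanishes in $\Br(L)$,
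or equivalently if the conic $fT_1^2+gT_2^2=T_0^2$ has an $L$-point. A
discrete valuation $v$ of $M$ whose residue field $\kappa(v)$ has
characteristic zero gives a \defi{residue} homomorphism
\[
\partial_v\colon\Br(M)[2]\to\kappa(v)^*/\kappa(v)^{*2},\qquad
\partial_v(f,g)=\overline{f^{v(g)}/g^{v(f)}}.
\]
A class is \defi{unramified} at $v$ if its residue is trivial.

\begin{prop}\label{prop:facts}
The following hold.
\begin{enumerate}
\item\label{it:pure} If $F\in M^*$ and $M(\sqrt F)$ splits $(f,g)$, then
$F=fr_1^2+gr_2^2-fg\,r_3^2$ for some $r_1,r_2,r_3\in M$.
\item\label{it:tsen} If $E$ is the function field of a complex curve, then a
class in $\Br(E(z))[2]$ that is unramified at all closed points of
$\mathbb A^1_E$ is zero.
\item\label{it:purity} If $A$ is a regular local $\CC$-algebra of dimension
at most two with fraction field $M$, then $\Br(A)[2]$ injects into
$\Br(M)[2]$. The image consists of the classes unramified at all height one
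primes of $A$.
\end{enumerate}
\end{prop}

Part~\eqref{it:pure} says that $F$ is the square of a pure quaternion
\cite[Theorem III.4.1]{Lam}; it also holds when $F$ is a square, since the
ternary form is then isotropic. Part~\eqref{it:tsen} combines the theorems
of Faddeev and Tsen \cite[\S6.4, \S6.2]{GS}, and part~\eqref{it:purity} is
purity \cite[\S3.7]{CTS}.

The generic fiber of a standard conic bundle has a class
$\alpha=(f,g)\in\Br(K)$, and the function field of any multisection splits
$\alpha$. If $\Delta$ is smooth, the components of the singular fibers form
a connected \'etale double cover of $\Delta$, that is, a nonzero element
$\eta\in H^1(\Delta,\FF_2)$. The residue of $\alpha$ along $\Delta$ is the
square class defining this cover, and $\alpha$ is unramified along every
other curve in $\PP^2$ (see \cite[\S3]{Prokhorov}).

Finally, we use the specialization of ruledness in the following form.

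\begin{thm}[Ruled residue theorem \cite{Ohm}]\label{thm:ohm}
Let $E(z)$ be a simple transcendental extension of a field $E$. Given a
valuation of $E(z)$, let $E_0\subset L_0$ be the residue fields of $E$ and
$E(z)$. If $L_0/E_0$ is not algebraic, then $L_0$ is a simple
transcendental extension of a finite extension of $E_0$.
\end{thm}

\section{Four triangles in \texorpdfstring{$\PP^2$}{P2}}\label{sec:triangles}

Here we construct the class to which $\alpha$ will specialize. For
$i,j\in\{0,1\}$, choose polynomials
$a_{ij},b_{ij},c_{ij}\in\mathbb Z[x,y]$ of degree one with
\[
a_{ij}\equiv x+i,\qquad b_{ij}\equiv y+j,\qquad c_{ij}\equiv 1\pmod 2.
\]
Congruence classes are Zariski dense, so we can arrange that they define
twelve distinct lines in $\PP^2$, no three concurrent. Add $d-12$ further
lines defined over $\QQ$, preserving this property, and let $\Delta_0$ be
the union of all $d$ lines. It contains the four \defi{triangles} with sides
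$a_{ij},b_{ij},c_{ij}$. We reserve the word \defi{vertex} for the twelve
nodes of $\Delta_0$ at which two sides of one of these triangles meet. Put
\[
\beta_{ij}=\Bigl(\frac{a_{ij}}{c_{ij}},\frac{b_{ij}}{c_{ij}}\Bigr),
\qquad
\beta=\beta_{00}+\beta_{01}+\beta_{10}+\beta_{11}\in\Br(K).
\]
Since $(a/c,b/c)=(a,b)+(b,c)+(c,a)$, each $\beta_{ij}$ is symmetric in the
three sides of its triangle. Its residue along the side $a_{ij}=0$ is
$b_{ij}/c_{ij}$, and it is unramified along curves other than the sides.
Thus:
\begin{itemize}
\item[$(*)$] $\beta$ is unramified along curves not contained in
$\Delta_0$, and its residue along a line $C\subset\Delta_0$ has odd order
exactly at the vertices lying on $C$.
\end{itemize}
A function on a complex line is determined up to squares by the parities of
its orders. By Proposition~\ref{prop:facts}\eqref{it:tsen}, property $(*)$
therefore characterizes $\beta$ in $\Br(K)[2]$.

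\begin{prop}\label{prop:triangles}
No ruled extension of $K$ of degree at most $2$ splits $\beta$.
\end{prop}

This follows at once from the next two lemmas.

\begin{lem}\label{lem:each}
If a finite ruled extension $L/K$ splits $\beta$, then it splits every
$\beta_{ij}$.
\end{lem}

\begin{proof}
Let $v$ be a discrete valuation of $L$ that is trivial on $\CC$, and let the
scheme point $p\in\PP^2$ be its center. If $p$ is not on the triangle of
$\beta_{ij}$, then both entries of $\beta_{ij}$ are units at $v$, so
$\partial_v\beta_{ij}$ is trivial. Suppose that $p$ is a closed point on
exactly one side, which by symmetry we take to be $a_{ij}=0$. Then
$b_{ij}/c_{ij}$ is a unit whose image in $\kappa(v)$ is a complex number,
hence a square. Again $\partial_v\beta_{ij}$ is trivial.

So $\beta_{ij}$ can ramify at $v$ only if $p$ is a vertex of its triangle or
the generic point of a side. Such a point lies on no other triangle, so at
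most one of the four classes ramifies at $v$. Their sum is zero in
$\Br(L)$, so none does. Since $L$ is ruled,
Proposition~\ref{prop:facts}\eqref{it:tsen} shows that all four vanish.
\end{proof}

\begin{lem}[{cf.\ \cite[Theorem A]{CT}}]\label{lem:slot}
No extension of $K$ of degree at most $2$ splits every $\beta_{ij}$.
\end{lem}

\begin{proof}
Extend the $2$-adic valuation of $\QQ$ to $\CC$, with residue field
$\kappa$. Extend it to a valuation $v$ of $K$ by giving a polynomial the
least value of its coefficients. The residue field $\bar K=\kappa(x,y)$ has
characteristic $2$, and $1,x,y,xy$ are linearly independent over its
subfield of squares $\bar K^2$.

Suppose that $K(\sqrt F)$ splits all four classes, where $F\in K^*$. The two
entries $f,g$ of $\beta_{ij}$ are units that reduce to $x+i$ and $y+j$. By
Proposition~\ref{prop:facts}\eqref{it:pure},
\[
F=fr_1^2+gr_2^2-fg\,r_3^2
\]
for some $r_l\in K$ depending on $(i,j)$. The reductions of $f,g,fg$ are
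independent over $\bar K^2$, so $v(F)=2\min_l v(r_l)$. After dividing $F$
by a square we may thus assume $v(F)=0$. Then for every $(i,j)$ the $r_l$
are integral, and
\[
0\neq\bar F=\bar r_1^{\,2}(x+i)+\bar r_2^{\,2}(y+j)
+\bar r_3^{\,2}(x+i)(y+j).
\]
This writes $\bar F=P(x,y)$, where $P$ is a polynomial over $\bar K^2$ of
degree at most one in each variable, and $P(i,j)=0$. By the independence of
$1,x,y,xy$, the polynomial $P$ is the same for all four pairs $(i,j)$. A
polynomial of this shape that vanishes on $\{0,1\}^2$ is zero, which
contradicts $\bar F\neq0$.
\end{proof}

\section{Monodromy and specialization}\label{sec:special}

We now degenerate the discriminant to $\Delta_0$ in such a way that
$\alpha$ tends to $\beta$.

\begin{prop}\label{prop:special}
Let $\pi$ be as in Theorem~\ref{thm:main}. If $\pi$ has a ruled multisection
of degree $2$, then some ruled extension of $K$ of degree at most $2$
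splits $\beta$.
\end{prop}

Let $D$ be an equation of $\Delta$ with algebraically independent
coefficients, let $D_0$ be an equation of $\Delta_0$ over $\QQ$, and put
$\Delta_t=\{D_0+tD=0\}$. For small $t\neq0$ this curve is smooth.
Topologically, it is obtained from $\Delta_0$ by replacing each node $p$ by
a neck, whose core circle is the vanishing cycle $\delta_p$. Call a class
in $H^1(\Delta_t,\FF_2)$ \defi{adapted} if it is nonzero on $\delta_p$
exactly when $p$ is a vertex.

Let $\cR$ be the variety of pairs consisting of a smooth plane curve of
degree $d$ and a nonzero class in its $H^1(-,\FF_2)$. It is a finite \'etale
cover, defined over $\QQ$, of the space of smooth curves. Its irreducible
components correspond to the orbits of the monodromy group.

\begin{lem}\label{lem:adapted}
For small $t\neq0$, every component of $\cR$ contains a pair
$(\Delta_t,\eta_t)$ with $\eta_t$ adapted.
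\end{lem}

\begin{proof}
Identify $H^1(\Delta_t,\FF_2)$ with $H_1(\Delta_t,\FF_2)$ by the
intersection form. Going around a triangle gives a loop in $\Delta_t$ that
crosses the necks at its three vertices once each, and no other neck. The
sum $\gamma$ of these four loops is adapted.

By \cite[Th\'eor\`eme 4]{Beauville}, the monodromy group on
$H_1(\Delta_t,\FF_2)$ is the full symplectic group if $d$ is even, and the
orthogonal group of a quadratic form $q$ refining the intersection form if
$d$ is odd. By Witt's theorem, the nonzero classes form one orbit in the
first case, and we are done. In the second case they form two orbits,
distinguished by $q$.

Choose a node $p$ that is not a vertex. Then $\gamma+\delta_p$ is also
adapted. The class $\delta_p$ is nonzero because its neck does not
disconnect $\Delta_t$. The nodes of $\Delta_0$ can be smoothed
independently, so the Picard--Lefschetz transvection
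$\xi\mapsto\xi+(\xi\cdot\delta_p)\delta_p$ lies in the monodromy group. It
preserves $q$, which forces $q(\delta_p)=1$. Hence
$q(\gamma+\delta_p)=q(\gamma)+1$, and both orbits contain adapted classes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:special}]
\emph{Step 1: passing to the pencil.}
Let $k_n$ be the field of convergent Laurent series in $s=t^{1/n}$. The
union $k=\bigcup_n k_n$ is algebraically closed. By
Lemma~\ref{lem:adapted}, the component $\cR'$ of $\cR$ containing
$(\Delta,\eta)$ contains an adapted pair $(\Delta_t,\eta_t)$. As $t$ moves
in a small punctured disc, $\eta_t$ stays adapted, and it defines a
$k$-point of $\cR'$.

The coefficients of $D$, and those of $D_0+tD$, are algebraically
independent over $\overline\QQ$. So the $\CC$-point $(\Delta,\eta)$ and
this $k$-point are both generic over $\overline\QQ$. They embed the
countable field $\overline\QQ(\cR')$ into $\CC$ and into $k$. These two
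fields are algebraically closed and have the same uncountable cardinality,
so some field isomorphism $\CC\cong k$ carries one point to the other.

Transport $\pi$ and its multisection by this isomorphism. We obtain a class
$(f,g)\in\Br(k(x,y))$ and a ruled quadratic extension $L=E(z)$ of $k(x,y)$
that splits it. Among the curves of $\PP^2_k$, the class ramifies only
along $D_0+tD=0$. Its residue there is represented by a function $u$ whose
square root defines the covers $\eta_t$.

Only finitely many curves occur in the divisors of $f$ and $g$. Hence all
these data, with the stated properties, descend to some $k_n$, and from now
on we work over $k_n$. Let $R=\CC\{s\}$ be its valuation ring. After
doubling $n$, the functions $f$ and $g$ have even order along the fiber
$s=0$ of $\PP^2_R$, and $u$ has even order along each line in the special
fiber of $\{D_0+tD=0\}\subset\PP^2_R$. Dividing $f$ and $g$ by even powers
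of $s$, we may assume that they restrict to nonzero functions
$\bar f,\bar g\in K$ on $s=0$. Put $\alpha_0=(\bar f,\bar g)$.

\smallskip
\emph{Step 2: the limit of the multisection.}
Extend the valuation of $k_n(x,y)$ given by the order along $s=0$ to $L$.
The residue field $L_0$ has degree at most $2$ over $K$. The residue field
of $E$ has transcendence degree at most one over $\CC$, so $L_0$ is ruled
by Theorem~\ref{thm:ohm}. Scale a nonzero solution of
$fT_1^2+gT_2^2=T_0^2$ in $L$ so that its coordinates are integral and one
is a unit. Its reduction shows that $L_0$ splits $\alpha_0$.

\smallskip
\emph{Step 3: the limit of the Brauer class.}
It remains to show that $\alpha_0=\beta$, which we do by checking $(*)$.
Let $C$ be an irreducible curve in the fiber $s=0$, and let $A$ be the local
ring of $\PP^2_R$ at its generic point. This is a regular local ring of
dimension two. If $C\not\subset\Delta_0$, then $(f,g)$ is unramified at all
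height one primes of $A$, so it lies in $\Br(A)$ by
Proposition~\ref{prop:facts}\eqref{it:purity}. Restricting to $A/(s)$ shows
that $\alpha_0$ is unramified along $C$.

Now let $C$ be a line of $\Delta_0$, and let $h\in A$ be a local equation
of $D_0+tD=0$. Since $\Delta_0$ is reduced, $A/(h)$ is a discrete valuation
ring with uniformizer $s$. So, up to an even power of $s$, the function $u$
is the image of a unit $u_C\in A^*$. The class $(f,g)+(h,u_C)$ is
unramified at all height one primes of $A$. As before, its restriction
$\alpha_0+(\bar h,\bar u_C)$ is unramified along $C$. Thus the residue of
$\alpha_0$ along $C$ is $u_C|_C$.

The order of $u_C|_C$ at a point $p$ is the winding number of $u_C$ along a
small circle in $C$ around $p$. For small $s\neq0$ this circle moves to a
loop $\lambda$ in $\Delta_t$, and the winding number is unchanged. Its
parity is the monodromy of $\sqrt{u_C}$ along $\lambda$, namely
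$\eta_t(\lambda)$. The loop $\lambda$ is homotopic to $\delta_p$ if $p$ is
a node of $\Delta_0$, and it bounds a disc otherwise. Since $\eta_t$ is
adapted, the order is odd exactly when $p$ is a vertex. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:special}, a ruled multisection of degree $2$ would
give a ruled extension of $K$ of degree at most $2$ that splits $\beta$.
By Proposition~\ref{prop:triangles}, there is no such extension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
M. Artin and D. Mumford,
\emph{Some elementary examples of unirational varieties which are not
rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem{Beauville}
A. Beauville,
\emph{Le groupe de monodromie des familles universelles d'hypersurfaces et
d'intersections compl\`etes}, Complex analysis and algebraic geometry
(G\"ottingen, 1985), Lecture Notes in Math. 1194, Springer, 1986, 8--18.

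\bibitem{Chapman}
A. Chapman,
\emph{Common slots of bilinear and quadratic Pfister forms},
Bull. Aust. Math. Soc. \textbf{98} (2018), 38--47.

\bibitem{CT}
A. Chapman and J.-P. Tignol,
\emph{Linkage of Pfister forms over $\CC(x_1,\ldots,x_n)$},
Ann. K-Theory \textbf{4} (2019), 521--524; arXiv:1903.02776.

\bibitem{Chen}
X. Chen,
\emph{On algebraic hyperbolicity of log varieties},
Commun. Contemp. Math. \textbf{6} (2004), 513--559.

\bibitem{CTO}
J.-L. Colliot-Th\'el\`ene and M. Ojanguren,
\emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple
d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov,
\emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem{DJR}
J. Diller, L. Ji and E. Riedl,
\emph{Nonexistence of degree two rational multisections of conic bundles
over the plane}, arXiv:2609.00185 (2026).

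\bibitem{GS}
P. Gille and T. Szamuely,
\emph{Central simple algebras and Galois cohomology},
Cambridge University Press, 2006.

\bibitem{HKT}
B. Hassett, A. Kresch and Yu. Tschinkel,
\emph{Stable rationality and conic bundles},
Math. Ann. \textbf{365} (2016), 1201--1217.

\bibitem{IP}
V. A. Iskovskikh and Yu. G. Prokhorov,
\emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem{Kollar95}
J. Koll\'ar,
\emph{Nonrational hypersurfaces},
J. Amer. Math. Soc. \textbf{8} (1995), 241--249.

\bibitem{Kollar17}
J. Koll\'ar,
\emph{Conic bundles that are not birational to numerical Calabi--Yau
pairs}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017), Art. 1.

\bibitem{Lam}
T. Y. Lam,
\emph{Introduction to quadratic forms over fields},
Grad. Stud. Math. 67, American Mathematical Society, 2005.

\bibitem{Ohm}
J. Ohm,
\emph{The ruled residue theorem for simple transcendental extensions of
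valued fields}, Proc. Amer. Math. Soc. \textbf{89} (1983), 16--18.

\bibitem{Prokhorov}
Yu. G. Prokhorov,
\emph{The rationality problem for conic bundles},
Russian Math. Surveys \textbf{73} (2018), 375--456.

\end{thebibliography}

\end{document}
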